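\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}\def\HH{\mathbb H}\def\FF{\mathbb F}\def\TT{\mathbb T}
\def\YY{\mathbb Y}\def\BB{\mathbb B}\def\Sp{\mathbb S}
\def\F{\mathcal F}\def\U{\mathcal U}\def\D{\mathcal D}\def\K{\mathcal K}
\def\u{\mathbf u}\def\v{\mathbf v}\def\s{\mathbf s}\def\t{\mathbf t}
\def\x{\mathbf x}\def\X{\mathbf X}\def\1{\mathbf 1}
\def\eps{\varepsilon}\def\wh{\widehat}
\def\tr{\operatorname{tr}}\def\Var{\operatorname{Var}}

\title{The Exact Range of the Bootstrap for\\ Asymptotic Total Variation Tests for Copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

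\begin{document}
\maketitle

\noindent
Asymptotic total variation tests index the empirical copula process by families of $L_n$ disjoint boxes. Fermanian, Radulovi\'c and Wegkamp proved that the nonparametric bootstrap is consistent for this process when $L_n$ is of order $(\log n)^\gamma$, $\gamma<1$. Under weaker assumptions on the copula, we determine all sequences $L_n$ for which it is consistent. In every dimension, consistency holds if and only if $L_n=o(n^{1/4}/\sqrt{\log n})$ and an explicit second-order modulus of smoothness of the copula is negligible. The second requirement is automatic if the partial derivatives are H\"older continuous of order $1/2$. For a class of copulas that includes the bivariate Gaussian ones, we also find the exact order of the bootstrap error. We deduce that the test has asymptotically exact level in nearly the same range, and we treat composite null hypotheses.

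\medskip
{\it AMS 2020 subject classifications:} Primary 62G09, 60F17; secondary 62H05, 62G10.

{\it Keywords:} Bootstrap, copula, coupling, empirical copula process, goodness-of-fit test.

\section{Introduction}

This paper determines how many boxes the bootstrap can handle in the goodness-of-fit tests of Fermanian, Radulovi\'c and Wegkamp (2015), hereafter FRW. Let $\X_1,\ldots,\X_n$ be independent vectors in $\RR^d$, $d\ge2$, with continuous distribution function $H$ and copula $C$. Let $\CC_n$ be their empirical copula, and $\CC_n^*$ that of a sample of size $n$ drawn from them with replacement. Put
\[
\ZZ_n=\sqrt n(\CC_n-C),\qquad \ZZ_n^*=\sqrt n(\CC_n^*-\CC_n).
\]
The asymptotic total variation (ATV) statistic is
\[
\TT_n=\sup_{B_1,\ldots,B_{L_n}}\sum_{k=1}^{L_n}|\ZZ_n(B_k)|,
\]
where the boxes $B_k$ are disjoint. Its critical values are taken from the analogous statistic $\TT_n^*$ built on $\ZZ_n^*$. The main theorem of FRW, which rests on Radulovi\'c (2012), justifies this procedure. It says that the law of $\ZZ_n$ and the conditional law of $\ZZ_n^*$, both indexed by such families of boxes, merge in the bounded Lipschitz distance if $L_n\asymp(\log n)^\gamma$ with $0<\gamma<1$.

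Several other results bear on the range of $L_n$. The bootstrap for fixed index classes is treated by Fermanian et al.\ (2004) and Radulovi\'c et al.\ (2017). For smooth copulas, $\ZZ_n$ can be linearized with an error of order $n^{-1/4}$ up to logarithms (Stute, 1984; Segers, 2012). One may then try to couple the ordinary empirical process with its bootstrap version. In dimension one this is possible at the rate of Koml\'os et al.\ (1975); see Cs\"org\H o et al.\ (2000). In dimension $d$, and again up to logarithms, Gaussian couplings are known at rate $n^{-1/(4d-2)}$ for arbitrary laws (Borisov, 1982), at rate $n^{-1/(2d)}$ under conditions on the density (Massart, 1989; Rio, 1994), and at rate $n^{-1/2}$ for the uniform law on the square (Tusn\'ady, 1977). The recent bootstrap coupling of Cattaneo et al.\ (2026) has rate $n^{-1/(4d+4)}$ over orthants. For general copulas, such results lead to powers of $n$ whose exponents tend to zero as $d$ grows. The couplings of Chernozhukov et al.\ (2016) have dimension-free exponents, but they concern the supremum and not the process. We know of no earlier necessary condition on $L_n$.

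Our main result, Theorem \ref{main}, is a necessary and sufficient condition, valid for every copula covered by FRW. It has two parts. The first,
\begin{equation}\label{range}
L_n=o\big(n^{1/4}/\sqrt{\log n}\,\big),
\end{equation}
depends on neither $C$ nor $d$. The second measures the smoothness of $C$ at scale $n^{-1/2}$. In terms of the H\"older exponent $r$ in the assumptions of FRW, the exact range is (\ref{range}) if $r\ge1/2$. If $r<1/2$, the range $L_n=o(n^{r/2})$ is valid and cannot be enlarged in general. Theorem \ref{rate} dispenses with the bounded variation assumption of FRW, which excludes the correlated bivariate Gaussian copulas, and gives matching upper and lower bounds for the bootstrap error.

The necessity of (\ref{range}) is related to the slow rate $n^{-1/4}$ of the bootstrap for a sample quantile (Singh, 1981). The necessity of the smoothness condition is a triangular-array relative of the fact that the bootstrap requires a linear derivative (D\"umbgen, 1993; Fang and Santos, 2019).

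Section 2 states the results, and Section 3 extends them to parametric null hypotheses. Section 4 explains the threshold and gives examples. The proofs are in Section 5. They use a coupling of the empirical process with its bootstrap version, which is constructed in the appendices.

\section{The Asymptotic Total Variation Test}

{\sc Notations.} We write $\HH_n$ for the empirical distribution function and $\FF_{n,j}$ for its margins, so that $\CC_n(\u)=\HH_n(\FF_{n,1}^-(u_1),\ldots,\FF_{n,d}^-(u_d))$. A star marks bootstrap quantities, and $\PP^*$, $\EE^*$ are conditional on the data. Distribution functions are identified with their measures.

A box is a set $B=\prod_j(a_j,b_j]\subset[0,1]^d$, possibly empty. For a function $z$ on $[0,1]^d$, $z(B)$ is the usual alternating sum of its values at the corners of $B$. Let $\F_L$ consist of the functions $f=\sum_{k\le L}\sigma_k\1_{B_k}$ with disjoint boxes $B_k$ and signs $\sigma_k$. Put $z(f)=\sum_k\sigma_kz(B_k)$ and
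\[
\|z\|_L=\sup_{f\in\F_L}|z(f)|\le2^dL\|z\|_\infty .
\]
Thus $\TT_n=\|\ZZ_n\|_{L_n}$. The bootstrap error is
\[
D_n(L)=\EE\Big[\sup_{h\in BL_1}\big|\EE[h(\ZZ_n)]-\EE^*[h(\ZZ_n^*)]\big|\Big],
\]
where $BL_1$ is the set of $1$-Lipschitz maps $h:\ell^\infty(\F_L)\to[-1,1]$. Theorem 1 of FRW is the statement $D_n(L_n)\to0$. We shall also need the modulus
\[
\omega_L(x)=\sup\sum_{k=1}^L\big|C(B_k+\s+\t)-C(B_k+\s)-C(B_k+\t)+C(B_k)\big|.
\]
Here the supremum is over $\s,\t\in[-x,x]^d$ and over disjoint boxes for which all the displayed translates lie in $[0,1]^d$. Throughout,
\[
\delta=n^{-1/2},\qquad \eps_n=n^{-1/4}(\log n)^{1/2},
\]
and $K$ denotes a constant that may depend on $C$ and $d$, but not on $n$ or $L$.

\medskip
{\sc Assumptions.} Let $V_j=\{\u\in[0,1]^d:0<u_j<1\}$. Each of the following conditions is understood to hold for $j=1,\ldots,d$.
\begin{itemize}
\item[(A1)] The derivative $C_j=\partial C/\partial u_j$ exists and is continuous on $V_j$.
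\item[(A2)] $C_j$ has bounded variation: $\sum_k|C_j(B_k)|$ is bounded over all finite families of disjoint boxes with closures in $V_j$.
\item[(A3)] There are $r>0$ and $\beta\ge0$ such that, for $\u,\v\in V_j$,
\[
|C_j(\u)-C_j(\v)|\le K\big[\{u_j(1-u_j)\}^{-\beta}+\{v_j(1-v_j)\}^{-\beta}\big]\|\u-\v\|_\infty^r .
\]
\end{itemize}
Condition (C1) of FRW implies all three.

\begin{thm}\label{main}
Assume (A1) and (A2), and let $L_n$ be any sequence of positive integers. Then $D_n(L_n)\to0$ if and only if
\[
{\rm(i)}\quad L_n\,n^{-1/4}\sqrt{\log n}\to0\qquad\text{and}\qquad{\rm(ii)}\quad\sqrt n\,\omega_{L_n}(n^{-1/2})\to0 .
\]
\end{thm}

\begin{cor}\label{holder}
Assume (A1)--(A3), with any $\beta$.
\begin{itemize}
\item[(a)] If $r\ge1/2$, then $D_n(L_n)\to0$ if and only if (\ref{range}) holds.
\item[(b)] If $r<1/2$, then $D_n(L_n)\to0$ whenever $L_n=o(n^{r/2})$. For every such $r$ and every $d$, there is a copula satisfying (C1) of FRW with exponent $r$ for which this condition is also necessary.
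\end{itemize}
\end{cor}

Bounded variation is not needed if the derivatives do not deteriorate too fast near the boundary.

\begin{thm}\label{rate}
Assume (A1), and (A3) with $r\ge1/2$ and $\beta\le r$. There are $K$ and $n_0$ such that, for all $n\ge n_0$ and all $L\ge1$,
\[
K^{-1}\min(1,L\eps_n)\le D_n(L)\le K\min(1,L\eps_n).
\]
In particular, $D_n(L_n)\to0$ if and only if (\ref{range}) holds.
\end{thm}

The case $L=1$ shows that $\eps_n$ is the exact rate of the bootstrap for the ordinary empirical copula process.

Whenever $D_n(L_n)\to0$, the laws of $\TT_n$ and $\TT_n^*$ merge in the bounded Lipschitz distance, and so do those of every other $1$-Lipschitz functional of the process. This alone does not give the level of the test, and FRW suggest adding a small constant to the critical value. The next result makes that precaution unnecessary.

\begin{cor}\label{level}
Under the assumptions of Theorem \ref{rate}, let $L_n=o(n^{1/4}(\log n)^{-d-3/2})$. Then
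\[
\sup_t\big|\PP\{\TT_n\le t\}-\PP^*\{\TT_n^*\le t\}\big|\to0\quad\text{in probability},
\]
and $\sup_t\PP\{\TT_n=t\}\to0$. Hence the bootstrap $p$-value is asymptotically uniform under the null hypothesis.
\end{cor}

{\sc Remark.} Our necessity statements concern the process, as does the theorem of FRW. We do not determine whether the single statistic $\TT_n$ can be bootstrapped beyond (\ref{range}), and we do not claim that the logarithmic factor in Corollary \ref{level} is optimal.

\section{Parametric hypothesis}

Suppose that $C=C_{\theta_0}$ belongs to a family $\{C_\theta:\theta\in\Theta\subset\RR^p\}$. Let $\wh\theta$ be an estimator of $\theta_0$ and $\wh\theta^*$ its bootstrap version. As in FRW, consider
\[
\YY_n=\ZZ_n-\sqrt n(C_{\wh\theta}-C_{\theta_0}),\qquad
\YY_n^*=\ZZ_n^*-\sqrt n(C_{\wh\theta^*}-C_{\wh\theta}).
\]
\begin{itemize}
\item[(A4)] For some $\RR^p$-valued $\psi\in L^2(H)$,
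\[
\wh\theta-\theta_0=\int\psi\,d(\HH_n-H)+o_p(\delta),\qquad
\wh\theta^*-\wh\theta=\int\psi\,d(\HH_n^*-\HH_n)+o_p(\delta).
\]
\item[(A5)] There is an $\RR^p$-valued function $\dot C$ of bounded variation such that, for every $M$,
\[
\sup_{|t|\le M}\big\|\sqrt n(C_{\theta_0+\delta t}-C_{\theta_0})-t^\top\dot C\big\|_{L_n}\to0 .
\]
\end{itemize}
Condition (A4) weakens (C3) of FRW, which asks for four moments and remainders $o_p(\delta/L_n)$. Their condition (C4), with H\"older exponent $\nu$, gives (A5) if $L_n=o(n^{\nu/2})$. If the density of $C_\theta$ is differentiable in $L^1$ at $\theta_0$, for instance if the model is differentiable in quadratic mean, then (A5) holds for all $L_n$.

\begin{thm}\label{param}
Let $C_{\theta_0}$ satisfy the assumptions of Theorem \ref{main} or of Theorem \ref{rate}, and let $L_n$ lie in the range of consistency given by that theorem. Under (A4) and (A5),
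\[
\EE\Big[\sup_{h\in BL_1}\big|\EE[h(\YY_n)]-\EE^*[h(\YY_n^*)]\big|\Big]\to0 .
\]
\end{thm}

\section{Applications}

\subsection{Heuristics}
Resampling moves the ranks by about $\sqrt n$ places. On a strip of width about $n^{-1/2}$, the copulas $\CC_n^*$ and $\CC_n$ therefore often count different observations. The sampling noise in $\CC_n$ then fails to cancel in $\CC_n^*-\CC_n$, and acts as a bias of the bootstrap law. There are about $\sqrt n$ such strips, and on more than $n^{1/4}$ of them the bias has order $\eps_n$. A family of $L$ boxes can collect a total of order $L\eps_n$. Proposition \ref{lower} makes this argument rigorous.

\subsection{Examples}\label{ex}
{\sc Standard families.} Conditions 2.1 and 4.1 of Segers (2012) imply (A1), and (A3) with $r=\beta=1$, by his Lemma 4.3. Theorem \ref{rate} thus covers the copulas for which he verifies them, including the nondegenerate bivariate Gaussian copulas and many extreme-value copulas. A Gaussian copula with correlation $\varrho\ne0$ violates (A2). Indeed, the curve of conditional laws $N(\varrho x,1-\varrho^2)$, $x\in\RR$, has infinite length in total variation, which is incompatible with (\ref{cond}) below.

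\medskip
{\sc A rough copula.} Fix $r<1/2$ and $\lambda=2^{-1/r}<1/4$. Let $g$ be the Cantor function of the set obtained by repeatedly keeping the two end portions of relative length $\lambda$. It is increasing and $r$-H\"older, with $\int_0^1g=1/2$. Consider the copula density
\begin{equation}\label{cantor}
c(\u)=1+\{g(u_1)-1/2\}(2u_2-1).
\end{equation}
Each $C_j$ is a finite sum of products of univariate $r$-H\"older functions of bounded variation, so (C1) of FRW holds with $\beta=0$. We show in Section \ref{pfcor} that $D_n(L_n)\to0$ exactly when $L_n=o(n^{r/2})$.

\section{Proofs}

All statements depend on the data through the ranks, or can be transformed accordingly, so we take $H=C$ and $\FF_{n,j}^-(0)=0$. We extend $C$ to $\RR^d$ as a distribution function. It is $1$-Lipschitz in each coordinate. Let
\[
\alpha_n=\sqrt n(\HH_n-C),\qquad\alpha_n^*=\sqrt n(\HH_n^*-\HH_n),
\]
with margins $\alpha_{n,j}$ and $\alpha_{n,j}^*$. We use the maximal inequality for VC classes (van der Vaart and Wellner, 1996, Theorem 2.14.1) in the following form. For a sample from any law $P$ and any set $A$, the supremum of the absolute value of the empirical process over boxes contained in $A$ has second moment at most $KP(A)$. In particular, $\EE\|\alpha_n\|_\infty^2+\EE\|\alpha_n^*\|_\infty^2\le K$.

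\subsection{\sc Proof of preliminary results}

\begin{lemma}\label{boxes}
On an event $\Omega_n$ of probability at least $1-1/n$, all boxes $B$ satisfy
\[
|\alpha_n(B)|+|\alpha_n^*(B)|\le K\big\{\sqrt{C(B)\log n}+\delta\log n\big\}.
\]
\end{lemma}
\begin{proof}
Consider first the at most $(n+1)^{2d}$ boxes with corners in $\{0,1/n,\ldots,1\}^d$. Bernstein's inequality and the union bound give the estimate for $\alpha_n$. That estimate implies $\HH_n(B)\le K\{C(B)+n^{-1}\log n\}$, so the same argument applies conditionally to $\alpha_n^*$. Any box lies between two grid boxes whose $C$-masses differ by at most $2d/n$. By monotonicity of $\HH_n$ and $\HH_n^*$, the estimates for $\alpha_n$ and $\alpha_n+\alpha_n^*$ extend to all boxes.
\end{proof}

For a vector $b=(b_1,\ldots,b_d)$ of bounded functions on $[0,1]$, write $b(\u)=(b_j(u_j))_{j\le d}$ and $\|b\|_\infty=\max_j\|b_j\|_\infty$. Define
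\[
\Phi_n(b)(\u)=\sqrt n\{C(\u+\delta b(\u))-C(\u)\},\qquad
\Psi_n(a,b)=\Phi_n(a+b)-\Phi_n(a)-\Phi_n(b).
\]
Then $\|\Phi_n(a)-\Phi_n(b)\|_\infty\le d\|a-b\|_\infty$. Put $b_n=-(\alpha_{n,j})_{j\le d}$ and $b_n^*=-(\alpha_{n,j}^*)_{j\le d}$.

\begin{lemma}\label{expand}
For every copula,
\[
\EE\|\ZZ_n-\alpha_n-\Phi_n(b_n)\|_\infty+
\EE\|\ZZ_n^*-\alpha_n^*-\Phi_n(b_n+b_n^*)+\Phi_n(b_n)\|_\infty\le K\eps_n .
\]
\end{lemma}
\begin{proof}
All the processes are bounded by $K\sqrt n$, so we may work on $\Omega_n$. Let $\nu$ be $\HH_n$ or $\HH_n^*$, and let $q=(q_j)_j$ be its marginal quantile functions. Put $\zeta=\sqrt n(\nu-C)$, with margins $\zeta_j$, and $M=1+\|\zeta\|_\infty$. Then $|q_j(u)-u|\le M\delta$. By Lemma \ref{boxes}, $\zeta$ varies by at most $K\sqrt M\eps_n$ over distances $M\delta$, and the atoms of the margins of $\nu$ are at most $Kn^{-1}\log n$. Hence, uniformly in $u$,
\[
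\sqrt n\{q_j(u)-u\}=-\zeta_j(q_j(u))+O(\delta\log n)=-\zeta_j(u)+O(\sqrt M\eps_n).
\]
It follows that
\[
\sqrt n(\nu\circ q-C)=\zeta\circ q+\sqrt n(C\circ q-C)=\zeta+\Phi_n\big(-(\zeta_j)_j\big)+O(\sqrt M\eps_n).
\]
The choice $\nu=\HH_n$ gives the first bound. Subtracting it from the expansion for $\nu=\HH_n^*$ gives the second.
\end{proof}

The next proposition is proved in Appendix B. We only use that its right-hand side is $O(\eps_n)$.

\begin{prop}\label{couple}
For every copula, an extension of the probability space carries a sample $\X_1^\circ,\ldots,\X_n^\circ$ from $C$, independent of $\X_1,\ldots,\X_n$, whose empirical process satisfies
\[
\EE\|\alpha_n^*-\alpha_n^\circ\|_\infty\le K\delta(\log n)^{d+3/2}.
\]
\end{prop}

A circle will mark all quantities computed from this sample. Lemma \ref{expand} and Proposition \ref{couple} give
\begin{equation}\label{key}
\EE\|\ZZ_n^*-\ZZ_n^\circ-\Psi_n(b_n,b_n^\circ)\|_\infty\le K\eps_n .
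\end{equation}
Since $\ZZ_n^\circ$ is independent of the data, we also have
\begin{equation}\label{upper}
D_n(L)\le\EE\min(\|\ZZ_n^*-\ZZ_n^\circ\|_L,2).
\end{equation}

Under (A1), let $P_{j,t}$ be the law on $[0,1]^{d-1}$ whose distribution function is $C_j$ with $j$th argument fixed at $t\in(0,1)$. It is the conditional law of the other coordinates given $X_j=t$. Under (A2), there is a finite signed measure $\mu_j$ on $V_j$ with $\mu_j(B)=C_j(B)$. By continuity of $C_j$, it vanishes on every subset of a hyperplane $\{u_j=t\}$. The $j$th margin $\lambda_j$ of $|\mu_j|$ is therefore finite and atomless, and
\begin{equation}\label{cond}
\sup_A|P_{j,t'}(A)-P_{j,t}(A)|\le\lambda_j((t,t']),\qquad 0<t<t'<1 .
\end{equation}

\begin{prop}\label{lower}
Assume (A1), and either (A2), or (A3) with $r\ge1/2$. Then $D_n(L)\ge K^{-1}\min(1,L\eps_n)$ for all large $n$ and all $L\ge1$.
\end{prop}
\begin{proof}
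We use only boxes whose last $d-2$ sides are $(0,1]$, so we may take $d=2$. All $o(\cdot)$ terms below are deterministic and uniform in $k$.

{\it Step 1: windows.} The continuous function $C_1(1/2,\cdot)$ increases from $0$ to $1$. We may thus fix a dyadic rational $v\in(0,1)$ and a compact interval $J_0\subset(0,1)$ of positive length such that
\begin{equation}\label{nondeg}
1/4\le C_1(x,v)\le3/4,\qquad x\in J_0 .
\end{equation}
Let $m=\lfloor\sqrt n\rfloor$, $\ell_n=(\log n)^{1/4}$ and $W_k=[k/n-\ell_n\delta,k/n+\ell_n\delta]$. Let $\K$ be the set of multiples $k$ of $10m$ such that $W_k\subset J_0$ and
\begin{equation}\label{good}
|C_1(x,y)-C_1(x',y)|\le\ell_nn^{-1/4}=o(\eps_n)\qquad\text{for all }x,x'\in W_k,\ y\in[0,1].
\end{equation}
Under (A3) with $r\ge1/2$, (\ref{good}) holds for every $W_k\subset J_0$ when $n$ is large. Under (A2), its left side is at most $\lambda_1(W_k)$ and $\sum_k\lambda_1(W_k)\le K\ell_n$, so at most $Kn^{1/4}$ windows fail. In both cases $|\K|\ge\sqrt n/K$.

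For $k\in\K$ define
\[
\nabla_kz=z(B_k^2)-z(B_k^1),\qquad B_k^i=\Big(\frac{k+(i-1)m}n,\frac{k+im}n\Big]\times(0,v].
\]

{\it Step 2: reduction to partial sums.} List the observations as $(x_i,y_i)$ with $x_1<\cdots<x_n$, and set
\[
S_l=\sum_{i\le l}\big[\1\{y_i\le v\}-C_1(x_i,v)\big].
\]
Given the $x_i$, the summands are independent and centered. Let $\Omega_n'$ be the intersection of $\Omega_n$ with $\{\|\alpha_n\|_\infty+\|\alpha_n^*\|_\infty\le\ell_n/2\}$. Its probability tends to one. On this event, $x_k,\ldots,x_{k+10m}\in W_k$ for every $k\in\K$, and $\FF_{n,2}^-(v)$ and $\FF_{n,2}^{*-}(v)$ are within $\ell_n\delta$ of $v$.

Take $J=(x_l,x_{l'}]$ with $k\le l\le l'\le k+10m$, and take $|y-v|\le\ell_n\delta$. For a signed measure $\nu$, put
\[
T_y(\nu)=\nu(J\times(0,y])-C_1(k/n,y)\,\nu(J\times(0,1]).
\]
We claim that, on $\Omega_n'$,
\begin{equation}\label{T}
\sqrt n\,T_y(\HH_n)=\delta(S_{l'}-S_l)+o(\eps_n).
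\end{equation}
For $y=v$ this follows from (\ref{good}). Next, $J$ contains at most $10m$ of the $x_i$, so Lemma \ref{boxes} gives $|J|\le K\delta$. Then (\ref{good}) yields $\sqrt n\,T_y(C)=o(\eps_n)$. By uniform continuity of $C_1$ on $J_0\times[0,1]$, the box between $J\times(0,v]$ and $J\times(0,y]$ has $C$-mass $o(\delta)$, and $C_1(k/n,y)-C_1(k/n,v)=o(1)$. Lemma \ref{boxes} now gives $T_y(\alpha_n)-T_v(\alpha_n)=o(\eps_n)$. Since $\sqrt n\,\HH_n=\sqrt n\,C+\alpha_n$, this proves (\ref{T}).

Apply (\ref{T}) with $y=\FF_{n,2}^-(v)$ to $(x_k,x_{k+m}]$ and $(x_{k+m},x_{k+2m}]$. These intervals have the same empirical mass, so
\begin{equation}\label{nabla}
\sqrt n\,\nabla_k\CC_n=\delta(S_{k+2m}-2S_{k+m}+S_k)+o(\eps_n)\qquad\text{on }\Omega_n'.
\end{equation}
Moreover, $\sqrt n\,\nabla_kC=o(\eps_n)$ by (\ref{good}). The first term on the right of (\ref{nabla}) has standard deviation at most $\delta\sqrt m=o(\eps_n)$. Therefore
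\begin{equation}\label{small}
\max_{k\in\K}\EE\min(|\nabla_k\ZZ_n|,\eps_n)=o(\eps_n).
\end{equation}

{\it Step 3: isolated large increments.} Let $E_k$ be the event that
\[
|S_{k+2m}-2S_{k+m}+S_k|\ge\tfrac14\sqrt{m\log n}\quad\text{and}\quad
\max_{k+2m\le l\le k+10m}|S_l-S_{k+2m}|\le2\sqrt m .
\]
Condition on the $x_i$, assuming that $x_k,\ldots,x_{k+10m}\in J_0$ for all $k\in\K$. The $E_k$ are then independent, and so are the two requirements in each $E_k$. By (\ref{nondeg}), the sum in the first requirement has variance at least $3m/8$. The Berry--Esseen theorem bounds the probability of that requirement below by $n^{-1/12-o(1)}-Kn^{-1/4}$. The second has probability at least $1/2$ by Kolmogorov's inequality. Thus each $E_k$ has conditional probability at least $n^{-1/8}$ for large $n$. With probability tending to one, at least $n^{1/4}$ of the $E_k$ occur.

{\it Step 4: the bootstrap law.} Let $G_k$ be the event that
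\[
n\FF_{n,1}^*(x_{k+2m})<k\quad\text{and}\quad n\FF_{n,1}^*(x_{k+10m})\ge k+2m .
\]
Conditionally, $n\FF_{n,1}^*(x_l)$ is binomial with parameters $n$ and $l/n$. With $\sigma_k^2=(k/n)(1-k/n)$ and $N$ standard normal, we get
\[
\PP^*(G_k)\ge\PP\{N<-2/\sigma_k\}-\PP\{N<-8/\sigma_k\}-o(1)\ge2p_0
\]
for a constant $p_0>0$. Let $M_k^*$ be the supremum of $|\alpha_n^*(B)|$ over boxes in $(x_k,x_{k+10m}]\times(0,1]$. The maximal inequality gives $\PP^*\{M_k^*>\ell_nn^{-1/4}\}\le K/\ell_n$.

On $G_k$, the quantiles $\FF_{n,1}^{*-}((k+im)/n)$, $i=0,1,2$, are points $x_{l_i}$ with $k+2m<l_i\le k+10m$. On $\Omega_n'$, each of the two intervals between them has bootstrap mass $m/n+O(n^{-1}\log n)$. Also, $\sqrt n\,T_y(\HH_n^*)$ differs from $\sqrt n\,T_y(\HH_n)$ by at most $2M_k^*$. Hence (\ref{T}), with $y=\FF_{n,2}^{*-}(v)$, gives
\[
|\sqrt n\,\nabla_k\CC_n^*|\le8\delta\sqrt m+4M_k^*+o(\eps_n)\qquad\text{on }E_k\cap G_k\cap\Omega_n'.
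\]
If in addition $M_k^*\le\ell_nn^{-1/4}$, then comparison with (\ref{nabla}) yields $|\nabla_k\ZZ_n^*|\ge\eps_n/5$. Since $\PP^*(\Omega_n')\to1$ in probability, the following holds with probability tending to one:
\begin{equation}\label{large}
\EE^*\min(|\nabla_k\ZZ_n^*|,\eps_n)\ge p_0\eps_n/5\quad\text{for every $k\in\K$ such that $E_k$ occurs}.
\end{equation}

Choose a set $I$ of $\min(L,\lfloor1/\eps_n\rfloor)$ such indices, and put
\[
h(z)=\frac12\sum_{k\in I}\min(|\nabla_kz|,\eps_n).
\]
This functional depends on the data, which the definition of $D_n(L)$ permits. It is bounded by one and $1$-Lipschitz for $\|\cdot\|_L$, so it extends to an element of $BL_1$. By (\ref{small}) and (\ref{large}), its expectations under the two laws differ by at least $|I|\eps_n/K$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{main}}

By Proposition \ref{lower}, condition (i) is necessary. We assume it from now on, and prove that $D_n(L_n)\to0$ is equivalent to (ii).

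\medskip
{\it Step 1: the density.} On $(0,1)^d$, the $j$th distributional derivative of the measure $C$ is $\mu_j$. A distribution whose first derivatives are finite measures is a function, locally of bounded variation. So $C$ has a density $c\in BV((0,1)^d)$, and its extension by zero lies in $BV(\RR^d)$; see Ambrosio et al.\ (2000, Chapter 3) for these facts. Let $\mu=\sum_j|\partial_jc|$, a finite measure on $\RR^d$.

Let $\mathcal B_n$ be the set of vectors $b$ whose components have Lipschitz constant at most $\sqrt n/2$. Suppose that $a,b\in\mathcal B_n$, that $E\subset[0,1]^d$ is a Borel set, and that an open set $O$ contains the segment from $\u+\delta a(\u)$ to $\u+\delta b(\u)$ for each $\u\in E$. Then
\begin{equation}\label{shift}
\int_E|c(\u+\delta a(\u))-c(\u+\delta b(\u))|\,d\u\le2^d\delta\,\mu(O)\sup_{\u\in E}\|a(\u)-b(\u)\|_\infty .
\end{equation}
For smooth $c$, integrate the gradient along the segments and change variables: each map $\u\mapsto\u+\delta\{ta+(1-t)b\}(\u)$ is injective with Jacobian at least $2^{-d}$. The general case follows by mollification for compact $E$, and then by inner regularity.

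We record a first consequence. Let $\omega_L^\eta$ be the modulus $\omega_L$ restricted to boxes in $(\eta,1-\eta]^d$, and let $O_\eta=(0,1)^d\setminus[2\eta,1-2\eta]^d$. Apply (\ref{shift}), with constant shifts, to the parts of the boxes outside $(\eta,1-\eta]^d$. For $2\delta<\eta$ we obtain
\begin{equation}\label{interior}
\omega_L(\delta)\le\omega_L^\eta(\delta)+K\delta\mu(O_\eta),\qquad\text{where }\lim_{\eta\to0}\mu(O_\eta)=0 .
\end{equation}

{\it Step 2: isolating the nonlinear term.} Let $\Sp$ be the Banach space of vectors $b$ of continuous functions on $[0,1]$ that vanish at $0$ and $1$. For Lipschitz $b$, let $\Lambda(b)$ and $\Gamma_n(b)$ be the signed measures on the unit cube with respective densities
\[
c(\u)\sum_jb_j'(u_j)\qquad\text{and}\qquad\delta^{-1}\{c(\u+\delta b(\u))-c(\u)\}.
\]
Suppose that $b\in\Sp$, $\|b\|_\infty\le M$ and $\delta|b_j'|\le M\eps_n$ for all $j$. We claim that, for large $n$,
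\begin{equation}\label{split}
\|\Phi_n(b)-\Lambda(b)-\Gamma_n(b)\|_L\le K_M(L+\log n)\eps_n .
\end{equation}
The map $T\u=\u+\delta b(\u)$ is a coordinatewise increasing bijection of the cube, with Jacobian $\mathcal J=\prod_j(1+\delta b_j')$. So $\Phi_n(b)$ has density $\delta^{-1}\{(c\circ T)\mathcal J-c\}$, and the measure in (\ref{split}) has density
\[
\delta^{-1}(c\circ T-c)(\mathcal J-1)+c\sum_{i<j}\delta b_i'b_j'+c\cdot O(\eps_n^3/\delta).
\]
The first term has $L^1$ norm $O(\eps_n)$ by (\ref{shift}), and the last has $L^1$ norm $O(\eps_n\log n)$. For the middle term, let $V(\u_{-i})$ be the variation of $c$ along a line in direction $i$. It bounds $c$ on that line, and $\int V=|\partial_ic|(\RR^d)$. Integration by parts gives $|\int_Ic\,b_i'\,du_i|\le3MV(\u_{-i})$ for every interval $I$. Therefore $|\int_Bc\,\delta b_i'b_j'|\le3M^2\eps_n\mu(\RR^d)$ for every box $B$. This proves (\ref{split}).

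Let $\bar b_n\in\Sp$ be the linear interpolation of $b_n$ at the points $k/m$, $m=\lfloor\sqrt n\rfloor$, and define $\bar b_n^\circ$ likewise. On $\Omega_n$ we have $\|\bar b_n-b_n\|_\infty\le K\eps_n$ and $\delta|\bar b_{n,j}'|\le K\eps_n$. In particular, $\bar b_n$ converges weakly in $\Sp$ to the vector $\xi$ of margins of a $C$-Brownian bridge. Put
\[
R_n(a,b)=\Gamma_n(a+b)-\Gamma_n(a)-\Gamma_n(b).
\]
Since $\Lambda$ is linear, (i), Lemma \ref{expand}, (\ref{key}) and (\ref{split}) give
\begin{align}
\|\ZZ_n^\circ-\alpha_n^\circ-\Lambda(\bar b_n^\circ)-\Gamma_n(\bar b_n^\circ)\|_{L_n}&=o_p(1),\label{rep1}\\
\|\ZZ_n^*-\ZZ_n^\circ-R_n(\bar b_n,\bar b_n^\circ)\|_{L_n}&=o_p(1).\label{rep2}
\end{align}

{\it Step 3: (ii) is sufficient.} For an integer $M$ we have $\omega_L(M\delta)\le M^2\omega_L(\delta)$. Indeed, a second difference with steps $\s,\t$ is a sum of $M^2$ translated second differences with steps $\s/M,\t/M$, and the translates stay in the cube by convexity.

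Let $a,b\in\Sp$ have norms at most $M$, with $a,b,a+b\in\mathcal B_n$. Divide $(0,1]^d$ into $k^d$ cubes $Q$ of side $1/k$, where $k\ge2$ and $2M\delta<1/k$. Choose a corner $\u_Q$ of $Q$ that lies on every face of the unit cube touched by $Q$. Put $\s=a(\u_Q)$ and $\t=b(\u_Q)$. As $a_j$ and $b_j$ vanish at $0$ and $1$, the translates of $Q$ by $\delta\s$, $\delta\t$ and $\delta\s+\delta\t$ lie in the unit cube.

On each $Q$, replace $a,b$ by the constants $\s,\t$, and bound the error by (\ref{shift}) with $O$ the open $1/k$-neighborhood of $Q$. These neighborhoods have bounded overlap. Writing $w$ for the modulus of continuity, we get
\[
\|R_n(a,b)\|_{L_n}\le k^dM^2\delta^{-1}\omega_{L_n}(\delta)+K\{w(a,1/k)+w(b,1/k)\}.
\]
Take $a=\bar b_n$ and $b=\bar b_n^\circ$, which are tight in $\Sp$. Let $n$, then $k$, then $M$ tend to infinity. Under (ii), (\ref{rep2}) yields
\begin{equation}\label{close}
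\|\ZZ_n^*-\ZZ_n^\circ\|_{L_n}=o_p(1),
\end{equation}
and $D_n(L_n)\to0$ by (\ref{upper}).

\medskip
{\it Step 4: $\xi$ has full support in $\Sp$.} The support of $\xi$ is the closure of its Cameron--Martin space $\mathcal H$. By the Hahn--Banach theorem, it suffices to show that finite signed measures $\nu_j$ on $(0,1)$ with $\sum_j\int\xi_j\,d\nu_j=0$ almost surely must vanish. The variance of this sum is that of $\sum_jg_j(X_j)$, where $g_j(x)=\nu_j([x,1))$. So $\sum_jg_j(X_j)$ equals a constant $g_0$ almost surely.

For almost every $t$, the measure $P_{j,t}$ is then carried by the set $\{\sum_{i\ne j}g_i(x_i)=g_0-g_j(t)\}$. By (\ref{cond}), $P_{j,t}$ and $P_{j,t'}$ are not mutually singular when $|t-t'|$ is smaller than some fixed positive number. Thus $g_j$ is constant almost everywhere. It is left-continuous with $g_j(1-)=0$, so $\nu_j=0$.

\medskip
{\it Step 5: (ii) is necessary.} Suppose that $D_n(L_n)\to0$ and that (ii) fails. By (\ref{interior}), there are $\eta,\vartheta>0$ and, along a subsequence, vectors $\s_n,\t_n\in[-1,1]^d$ and functions $f_n\in\F_{L_n}$ supported in $(\eta,1-\eta]^d$ such that
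\[
\int f_n\,dR_n(\s_n,\t_n)\ge\vartheta .
\]
We may assume that $\s_n\to\s$ and $\t_n\to\t$. By (\ref{shift}), the functionals $\phi_n(b)=\int f_n\,d\Gamma_n(b)$ are Lipschitz on $\mathcal B_n$, with a constant that does not depend on $n$, and $\phi_n(0)=0$. Extend them from $\Sp\cap\mathcal B_n$ to $\Sp$ with the same constant. Along a further subsequence they converge, uniformly on compact sets, to a Lipschitz functional $\phi$ on $\Sp$. Take Lipschitz $a,b\in\Sp$ equal to $\s$ and $\t$ on $[\eta,1-\eta]$. Then
\begin{equation}\label{nonadd}
\phi(a+b)-\phi(a)-\phi(b)\ge\vartheta .
\end{equation}

We now show that $\phi$ is additive. Let $U_n=\alpha_n^\circ(f_n)+\int f_n\,d\Lambda(\bar b_n^\circ)$, and let $I(x)$ be the interval $((k-1)/m,k/m]$ containing $x$. Then $U_n$ is the integral with respect to $\alpha_n^\circ$ of the function
\[
\x\mapsto f_n(\x)-\sum_j\EE[f_n(\X)\mid X_j\in I(x_j)],
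\]
which is bounded by $d+1$. So $\EE U_n^2\le(d+1)^2$. By (\ref{rep1}), (\ref{rep2}) and tightness, $\ZZ_n^\circ(f_n)=A_n^\circ+o_p(1)$ and $\ZZ_n^*(f_n)=A_n^*+o_p(1)$, where
\[
A_n^\circ=U_n+\phi(\bar b_n^\circ),\qquad A_n^*=U_n+\phi(\bar b_n+\bar b_n^\circ)-\phi(\bar b_n).
\]
Given the data, both variables have second moments bounded by a constant, because $\phi$ is Lipschitz. Truncating $z(f_n)$ at $\pm M$ and dividing by $M\ge1$ gives an element of $BL_1$. Hence
\[
\EE\big|\EE^*A_n^*-\EE A_n^\circ\big|\le MD_n(L_n)+K/M+o(1),
\]
and the left side tends to zero. The term $U_n$ cancels in this difference. Furthermore, $\bar b_n^\circ\to\xi$ in the Wasserstein distance of order one. We conclude that $\chi(\bar b_n)\to0$ in probability, where
\[
\chi(x)=\EE\phi(x+\xi)-\phi(x)-\EE\phi(\xi).
\]
Since $\chi$ is continuous, $\chi(\xi)=0$ almost surely. By Step 4, $\chi$ vanishes on $\Sp$.

It remains to apply the classical Liouville argument. The function $g(x)=\phi(x+b)-\phi(x)$ is bounded and continuous, and $g(x)=\EE g(x+\xi)$ for all $x$. Iterating, $g(x)=\EE g(x+\sqrt k\,\xi)$ for every $k$. For $x\in\mathcal H$, the total variation distance between the laws of $x+\sqrt k\,\xi$ and $\sqrt k\,\xi$ tends to zero by the Cameron--Martin theorem. So $g(x)=g(0)$ on $\mathcal H$, and by density on $\Sp$. For $x=a$ this contradicts (\ref{nonadd}). \qed

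\subsection{\sc Proof of Corollary \ref{holder}}\label{pfcor}

By (A3), second differences of the function $C$ at points of $[\eta,1-\eta]^d$, with steps at most $\delta<\eta/4$, are bounded by $K_\eta\delta^{1+r}$. Thus (\ref{interior}) gives
\[
\sqrt n\,\omega_{L_n}(\delta)\le K_\eta L_nn^{-r/2}+K\mu(O_\eta),
\]
and (ii) holds whenever $L_n=o(n^{r/2})$. For $r\ge1/2$ this is implied by (i), and for $r<1/2$ it implies (i). This proves (a) and the first part of (b).

For the copula (\ref{cantor}), choose $k$ so that $\ell=\lambda^k$ satisfies $\lambda\delta<\ell\le\delta$. Across each of the $2^k$ intervals $[x,x+\ell]$ of generation $k$, the function $g$ rises by $2^{-k}=\ell^r$, and its average there is $g(x)+\ell^r/2$. Except for the last interval, $g$ is constant on $[x+\ell,x+3\ell]$. Take the boxes $(x,x+\ell]\times(1/2,1]\times(0,1]^{d-2}$ and $\s=\t=(\ell,0,\ldots,0)$. Each second difference has absolute value $\ell^{1+r}/8$. Therefore
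\[
\sqrt n\,\omega_L(\delta)\ge\sqrt n\min(L,2^k-1)\ell^{1+r}/8\ge K^{-1}\min(1,Ln^{-r/2}),
\]
and (ii) forces $L_n=o(n^{r/2})$. \qed

\subsection{\sc Proof of Theorem \ref{rate}}

The lower bound is Proposition \ref{lower}. Since $0\le C_j\le1$, raising (A3) to the power $1/(2r)$ shows that we may take $r=\beta=1/2$. Set $C_j=0$ outside $V_j$.

Let $b$ be one of $b_n$, $b_n^\circ$ and $b_n+b_n^\circ$. By Lemma \ref{boxes}, with probability at least $1-2/n$,
\[
|b_j(u)|\le K\big\{\sqrt{u(1-u)\log n}+\delta\log n\big\}\qquad\text{for all }j,u .
\]
Let $\tilde b_j(u)$ equal $b_j(u)$ if $u(1-u)\ge An^{-1}\log n$, and zero otherwise. For a large enough constant $A$,
\[
\|b-\tilde b\|_\infty\le K\delta\log n,\qquad|\tilde b_j(u)|\le K\sqrt{u(1-u)\log n},\qquad\delta|\tilde b_j(u)|\le u(1-u)/2 .
\]
The segment from $\u$ to $\u+\delta\tilde b(\u)$ thus stays in the cube, and along it each weight in (A3) changes by at most a constant factor. The mean value theorem gives
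\[
\Big|\Phi_n(\tilde b)(\u)-\sum_jC_j(\u)\tilde b_j(u_j)\Big|
\le K\sum_{j:\tilde b_j(u_j)\ne0}\frac{|\tilde b_j(u_j)|(\delta\|b\|_\infty)^{1/2}}{\{u_j(1-u_j)\}^{1/2}}\le K\eps_n\|b\|_\infty^{1/2}.
\]
Consequently,
\begin{equation}\label{lin}
\EE\Big\|\Phi_n(b)-\sum_jC_jb_j\Big\|_\infty\le K\eps_n .
\end{equation}
The linear terms cancel in $\Psi_n(b_n,b_n^\circ)$, so (\ref{key}) gives
\begin{equation}\label{close2}
\EE\|\ZZ_n^*-\ZZ_n^\circ\|_L\le KL\eps_n .
\end{equation}
The upper bound follows from (\ref{upper}). \qed

\subsection{\sc Proof of Corollary \ref{level}}

Write $L=L_n$. We use the grid $\U$, the dyadic boxes $\D$ and the number $\kappa\le K(\log n)^d$ from Appendix A. Let $\BB$ be a $C$-Brownian bridge whose argument is rounded down to $\U$. For a function $z$ with margins $z_j$, put $\mathcal Lz=z-\sum_jC_jz_j$, and let $\tau=\|\mathcal L\BB\|_L$. By Lemmas \ref{boxes}, \ref{expand} and \ref{clt} and by (\ref{lin}), there is a coupling with $\EE|\TT_n-\tau|\le KL\eps_n$. We show that $\tau$ does not concentrate on short intervals.

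{\it A lower bound for $\tau$.} Take $v$ and $J_0$ as in (\ref{nondeg}). Let $B=I\times(0,v]\times(0,1]^{d-2}$, where $I\subset J_0$ is an interval with endpoints on the grid. The variance of $\mathcal L\BB(B)$ is that of $\1\{X_2\le v\}(\1\{X_1\in I\}-\Delta)$ plus a function of $X_1$, where $\Delta$ is the increment of $C_2(\cdot,v,1,\ldots,1)$ over $I$. If $I$ is short, then $\Delta\le1/2$, and conditioning on $X_1$ shows that this variance is at least $3|I|/64$. Using $L$ disjoint intervals with lengths of order $1/L$, we find $\EE\tau\ge\sqrt L/K$. Any seminorm $Y$ of a centered Gaussian vector with $\EE Y>0$ satisfies $\PP\{Y\le x\EE Y\}\le Kx$ (Lata\l a, 1999). Hence $\PP\{\tau\le2\vartheta\sqrt L\}\le K\vartheta$ for $\vartheta\in(0,1)$.

{\it Reduction of the dimension.} Let $\eta=1/(L\kappa\log^2n)$. At most $\kappa/\eta$ boxes of $\D$ have $C$-mass greater than $\eta$. Let $\BB'$ be the conditional expectation of $\BB$ given its values on these boxes, and let $\BB''=\BB-\BB'$. A grid orthant is a disjoint union of at most $\kappa$ dyadic boxes, so $\Var\BB''(\u)\le\kappa\eta$. Therefore
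\[
\EE\|\mathcal L\BB''\|_L\le KL\sqrt{\kappa\eta\log n}=K\sqrt{L/\log n}.
\]
In polar coordinates, $\BB'=\varrho\,\Xi$, where $\varrho$ is independent of $(\Xi,\BB'')$ and has a chi distribution with $N$ degrees of freedom, $1\le N\le\kappa/\eta$. Its density is bounded by one.

{\it Anti-concentration.} Given $(\Xi,\BB'')$, we have $\tau=F(\varrho)$ for the convex function $F(x)=\|x\mathcal L\Xi+\mathcal L\BB''\|_L$. Let $t\ge\vartheta\sqrt L$, and suppose that $F(0)\le t/2$. At any point $x\le\sqrt N/\vartheta$ where $F(x)\ge t$, the slope of $F$ is at least $t\vartheta/(2\sqrt N)$. So the set of such $x$ with $F(x)\le t+s$ has length at most $2s\kappa(\log n)/\vartheta^2$. Since $\PP\{\varrho>\sqrt N/\vartheta\}\le\vartheta^2$, we obtain, for $s\le\vartheta$,
\[
\sup_t\PP\{t\le\tau\le t+s\}\le K\vartheta+\frac K{\vartheta\sqrt{\log n}}+\frac{2s\kappa\log n}{\vartheta^2}.
\]

The assumption on $L_n$ allows us to choose $s_n$ with $L\eps_n/s_n\to0$ and $s_n\kappa\log n\to0$. Letting $n\to\infty$ and then $\vartheta\to0$ gives $\sup_t\PP\{|\TT_n-t|\le s_n\}\to0$. Finally, the supremum in the corollary is at most this quantity plus $\PP^*\{|\TT_n^*-\TT_n^\circ|>s_n\}$, which tends to zero in mean by (\ref{close2}). \qed

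\subsection{\sc Proof of Theorem \ref{param}}

In both cases (\ref{close}) holds, by Step 3 of the proof of Theorem \ref{main} or by (\ref{close2}). Conditions (A4) and (A5) then give
\[
\|\YY_n^*-\YY_n^\circ\|_{L_n}\le K\Big|\int\psi\,d(\alpha_n^*-\alpha_n^\circ)\Big|+o_p(1).
\]
Approximate $\psi$ in $L^2(C)$ by a finite linear combination $\psi_0$ of indicators of boxes. The contribution of $\psi_0$ tends to zero by Proposition \ref{couple}. That of $\psi-\psi_0$ has second moment at most $4\int|\psi-\psi_0|^2dC$, which is arbitrarily small. We conclude as in (\ref{upper}). \qed

\appendix
\section{Comparison of Gaussian laws}

The factorization through dyadic boxes and the trace-norm duality used here are familiar from discrepancy theory; see Matou\v sek et al.\ (2020). The triangular truncation imitates the coarse-to-fine construction of Koml\'os et al.\ (1975).

Let $J=\lceil\log_2n\rceil$ and $\U=\{0,2^{-J},\ldots,1\}^d$. Let $\D$ be the family of products of dyadic intervals of lengths $1,1/2,\ldots,2^{-J}$, and put $\kappa=(J+1)^d$. Each $\x\in(0,1]^d$ lies in exactly $\kappa$ members of $\D$, so
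\[
e(\x)=\kappa^{-1/2}(\1\{\x\in B\})_{B\in\D}
\]
is a unit vector. It identifies the grid cell containing $\x$. For $\u\in\U$, the orthant $(\mathbf 0,\u]$ is a disjoint union of at most $\kappa$ members of $\D$. Thus there are vectors $w_\u$ with
\[
\1\{\x\le\u\}=\langle w_\u,e(\x)\rangle,\qquad|w_\u|\le\kappa .
\]
Put $|z|_*=\max_{\u\in\U}|\langle w_\u,z\rangle|$. Let $q=2\log|\U|$, so that $2\le q\le K\log n$ and $|\U|^{2/q}\le3$. For covariance matrices $\Sigma,\Sigma'$ on $\RR^\D$, define
\[
\rho^2(\Sigma,\Sigma')=\min\max_{\u\in\U}\EE\langle w_\u,Z-Z'\rangle^2 ,
\]
the minimum being over centered, jointly Gaussian pairs with these marginal covariances. This is the minimum of a continuous convex function over a compact set of joint covariance matrices. A minimizer can be chosen as a Borel function of $(\Sigma,\Sigma')$, and averaging the minimizers shows that $\rho^2$ satisfies Jensen's inequality.

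\begin{lemma}\label{gauss}
Let $\bar M$ be the average of i.i.d.\ positive semidefinite matrices $M_1,\ldots,M_n$ with traces at most one. Then $\EE\rho^2(\bar M,\EE\bar M)\le K\kappa^2n^{-1}\log n$.
\end{lemma}
\begin{proof}
Take $n$ further copies $M_{n+1},\ldots,M_{2n}$ and independent random signs $\sigma_1,\ldots,\sigma_n$. Set $\sigma_{n+i}=-\sigma_i$ and
\[
\Sigma_t=\frac1{2n}\sum_{i\le2n}(1+t\sigma_i)M_i,\qquad-1\le t\le1 .
\]
Then $\Sigma_1$ and $\Sigma_{-1}$ are independent copies of $\bar M$. By Jensen's inequality, it suffices to bound $\EE\rho^2(\Sigma_1,\Sigma_{-1})$.

Fix the $M_i$. Let $V=(2n)^{-1/2}(M_1^{1/2},\ldots,M_{2n}^{1/2})$, let $\Pi_i$ be the projection onto the $i$th block of coordinates, and let $v_\u=V^\top w_\u$. We claim that there are matrices $A_i$, not depending on the signs, such that
\begin{equation}\label{tri}
A_i+A_i^\top=\Pi_i,\qquad\max_\u\sum_i|A_i^\top v_\u|^2\le\frac{\kappa^2}{2n}.
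\end{equation}
We look for them in the compact convex set defined by the first relation and $\|A_i\|_{\rm HS}\le\|\Pi_i\|_{\rm HS}$. By the minimax theorem, we may replace the maximum over $\u$ by the average with respect to an arbitrary fixed probability vector $(p_\u)$.

Let $Q=\sum_\u p_\u v_\u v_\u^\top$, and work in an orthonormal eigenbasis of $Q$ with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Let $A_i$ be the upper triangular part of $\Pi_i$, with the diagonal halved. Then
\[
\sum_\u p_\u|A_i^\top v_\u|^2=\sum_{k\le l}\lambda_k(A_i)_{kl}^2
\le\sum_{k,l}\sqrt{\lambda_k\lambda_l}\,(\Pi_i)_{kk}(\Pi_i)_{ll}=\{\tr(Q^{1/2}\Pi_i)\}^2 .
\]
Let $R$ be the matrix with rows $\sqrt{p_\u}\,w_\u^\top$. Since $Q=(RV)^\top RV$, polar decomposition gives $Q^{1/2}=ORV$ with $O$ a contraction. For any $z$ with $\sum_iz_i^2=1$,
\[
\sum_iz_i\tr(Q^{1/2}\Pi_i)\le\|R\|_{\rm HS}\Big\|V\sum_iz_i\Pi_i\Big\|_{\rm HS}
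\le\kappa\Big(\frac1{2n}\sum_iz_i^2\tr M_i\Big)^{1/2}\le\frac\kappa{\sqrt{2n}}.
\]
Hence $\sum_i\{\tr(Q^{1/2}\Pi_i)\}^2\le\kappa^2/(2n)$, which proves (\ref{tri}).

Now fix the signs too. Put $A=\sum_i\sigma_iA_i$ and $S=A+A^\top=\sum_i\sigma_i\Pi_i$. Starting from a standard Gaussian vector $Y_0$, solve
\[
\dot Y_t=A(I+tS)^{-1}Y_t,\qquad|t|<1 .
\]
The matrix $I+tS$ solves the linear equation for the covariance of $Y_t$, so it is that covariance. Thus $VY_t\sim N(0,\Sigma_t)$, and for every vector $v$,
\[
\EE\langle v,\dot Y_t\rangle^2=v^\top A(I+tS)^{-1}A^\top v\le\frac{|A^\top v|^2}{1-|t|}.
\]
The square root of this bound is integrable, so $Y_t$ has limits in $L^2$ at $t=\pm1$, and
\[
\rho(\Sigma_1,\Sigma_{-1})\le4\max_\u|A^\top v_\u| .
\]
Finally, $A^\top v_\u=\sum_{i\le n}\sigma_i(A_i-A_{n+i})^\top v_\u$ has second moment at most $\kappa^2/n$ by (\ref{tri}). By the Khintchine inequality in Hilbert space, its $L^q$ norm is at most $\kappa\sqrt{q/n}$. Bounding the maximum by the $\ell^q$ norm gives $\EE\max_\u|A^\top v_\u|^2\le3q\kappa^2/n$.
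\end{proof}

\section{Proof of Proposition \ref{couple}}

For a law $P$ on $(0,1]^d$, let $Pe$ and $\Sigma_P$ be the mean and covariance of $e$ under $P$. The next proof uses the method of martingale embeddings of Eldan et al.\ (2020), with the Gaussian increments coupled by Lemma \ref{gauss}.

\begin{lemma}\label{clt}
Let $\X_1,\ldots,\X_n$ be a sample from any law $P$. Then $S=n^{-1/2}\sum_i\{e(\X_i)-Pe\}$ can be coupled with $G\sim N(0,\Sigma_P)$ so that $\EE|S-G|_*\le K\kappa\delta(\log n)^{3/2}$, where $K$ depends only on $d$.
\end{lemma}
\begin{proof}
Regard $P$ as a law on the finite set of grid cells. Let $\pi_t$ be the neutral Wright--Fisher diffusion on the simplex of such laws, started at $P$ (Ethier and Kurtz, 1986, Chapters 8 and 10). Its coordinates are continuous martingales, with covariation rate $\operatorname{diag}(\pi_t)-\pi_t\pi_t^\top$. So $\pi_te$ is a bounded martingale with covariation rate $\Sigma_{\pi_t}$. As $\tr\Sigma_{\pi_t}=1-|\pi_te|^2$, It\^o's formula gives $\EE\tr\Sigma_{\pi_t}\le\exp(-t)$. Hence $\pi_\infty$ is a point mass. By the martingale property its location has law $P$, and $\int_0^\infty\EE\Sigma_{\pi_t}\,dt=\Sigma_P$.

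Take independent copies $\pi^1,\ldots,\pi^n$, and put
\[
S_t=n^{-1/2}\sum_i(\pi_t^ie-Pe),\qquad\bar M_t=\frac1n\sum_i\Sigma_{\pi_t^i},\qquad\rho_t=\rho(\bar M_t,\EE\bar M_t).
\]
Then $S_\infty$ has the law of $S$. Let $N_t$ be the cross-covariance $\EE[Z'Z^\top]$ in the selected minimizer for $\rho_t$. With $W$ an independent Brownian motion and $+$ denoting the pseudoinverse, define $G_0=0$ and
\[
dG_t=N_t\bar M_t^+\,dS_t+(\EE\bar M_t-N_t\bar M_t^+N_t^\top)^{1/2}\,dW_t .
\]
The covariation rate of $(S_t,G_t)$ is the selected joint covariance matrix. In particular, $G_t$ has the deterministic covariation rate $\EE\bar M_t$, so $G_\infty\sim N(0,\Sigma_P)$. Moreover, each martingale $\langle w_\u,S_t-G_t\rangle$ has quadratic variation rate at most $\rho_t^2$.

For $\eta>0$, the Hessian of $x\mapsto(\eta+\sum_\u|x_\u|^q)^{2/q}$ is dominated by the nonnegative diagonal matrix
\[
2(q-1)\Big(\eta+\sum_\u|x_\u|^q\Big)^{2/q-1}\operatorname{diag}(|x_\u|^{q-2}),
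\]
whose trace is at most $6q$ by H\"older's inequality. Apply It\^o's formula and let $\eta\to0$ to get
\[
\EE|S_\infty-G_\infty|_*^2\le3q\int_0^\infty\EE\rho_t^2\,dt .
\]
Lemma \ref{gauss} gives $\EE\rho_t^2\le K\kappa^2n^{-1}\log n$, while the trace bound gives $\EE\rho_t^2\le4\kappa^2\exp(-t)$. Splitting the integral at $t=\log n$ completes the proof.
\end{proof}

We next compare $N(0,\Sigma_{\HH_n})$ with $N(0,\Sigma_C)$, given the data. Let $M_i=e(\X_i)e(\X_i)^\top$, and let $(Z,Z')$ attain $\rho=\rho(\bar M,\EE\bar M)$. Then $\EE^*|Z-Z'|_*\le K\rho\sqrt{\log n}$. For the corner $\1=(1,\ldots,1)$ we have $\langle w_\1,e\rangle=1$. Consequently,
\[
G^*=Z-\langle w_\1,Z\rangle\HH_ne\sim N(0,\Sigma_{\HH_n}),\qquad G=Z'-\langle w_\1,Z'\rangle Ce\sim N(0,\Sigma_C),
\]
and
\[
|G^*-G|_*\le2|Z-Z'|_*+|\langle w_\1,Z'\rangle|\,\|\HH_n-C\|_\infty .
\]
The variable $\langle w_\1,Z'\rangle$ is standard normal given the data. Lemma \ref{gauss} therefore yields $\EE|G^*-G|_*\le K\kappa\delta\log n$.

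Glue this coupling to those of Lemma \ref{clt} for $P=\HH_n$ and $P=C$. The construction depends on the data only through their cell counts, which take finitely many values. It couples the cell counts of the bootstrap sample with a multinomial vector whose conditional law, given the data, is that of the cell counts of a sample from $C$. Generate the two samples from their conditional laws given these counts and the data. The second sample is independent of the data, and
\[
\EE\max_{\u\in\U}|\alpha_n^*(\u)-\alpha_n^\circ(\u)|\le K\kappa\delta(\log n)^{3/2}.
\]
By Lemma \ref{boxes}, passing from $\U$ to $[0,1]^d$ adds at most $K\delta\log n$. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ambrosio, L., Fusco, N. and Pallara, D. (2000). {\it Functions of Bounded Variation and Free Discontinuity Problems.} Oxford University Press.
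\item Borisov, I. S. (1982). Approximation of empirical fields that are constructed from vector observations with dependent coordinates. {\it Sibirsk. Mat. Zh.} 23(5), 31--41.
\item Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2026). Higher-order Yurinskii coupling. arXiv:2611.41795.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2016). Empirical and multiplier bootstraps for suprema of empirical processes of increasing complexity, and related Gaussian couplings. {\it Stochastic Process. Appl.} 126, 3632--3651.
\item Cs\"org\H o, M., Horv\'ath, L. and Kokoszka, P. (2000). Approximation for bootstrapped empirical processes. {\it Proc. Amer. Math. Soc.} 128, 2457--2464.
\item D\"umbgen, L. (1993). On nondifferentiable functions and the bootstrap. {\it Probab. Theory Related Fields} 95, 125--140.
\item Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. {\it Ann. Probab.} 48, 2494--2524.
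\item Ethier, S. N. and Kurtz, T. G. (1986). {\it Markov Processes: Characterization and Convergence.} Wiley.
\item Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. {\it Rev. Econ. Stud.} 86, 377--412.
\item Fermanian, J.-D., Radulovi\'c, D. and Wegkamp, M. (2004). Weak convergence of empirical copula processes. {\it Bernoulli} 10, 847--860.
\item Fermanian, J.-D., Radulovi\'c, D. and Wegkamp, M. (2015). Asymptotic total variation tests for copulas. {\it Bernoulli} 21, 1911--1945. Our numbering follows arXiv:1203.1243.
\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. {\it Z. Wahrsch. Verw. Gebiete} 32, 111--131.
\item Lata\l a, R. (1999). On the equivalence between geometric and arithmetic means for log-concave measures. In {\it Convex Geometric Analysis}, MSRI Publ. 34, 123--127.
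\item Massart, P. (1989). Strong approximation for multivariate empirical and related processes, via KMT constructions. {\it Ann. Probab.} 17, 266--291.
\item Matou\v sek, J., Nikolov, A. and Talwar, K. (2020). Factorization norms and hereditary discrepancy. {\it Int. Math. Res. Not.} 2020, 751--780.
\item Radulovi\'c, D. (2012). A direct bootstrapping technique and its application to a novel goodness of fit test. {\it J. Multivariate Anal.} 107, 181--199.
\item Radulovi\'c, D., Wegkamp, M. and Zhao, Y. (2017). Weak convergence of empirical copula processes indexed by functions. {\it Bernoulli} 23, 3346--3384.
\item Rio, E. (1994). Local invariance principles and their application to density estimation. {\it Probab. Theory Related Fields} 98, 21--45.
\item Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. {\it Bernoulli} 18, 764--782.
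\item Singh, K. (1981). On the asymptotic accuracy of Efron's bootstrap. {\it Ann. Statist.} 9, 1187--1195.
\item Stute, W. (1984). The oscillation behavior of empirical processes: the multivariate case. {\it Ann. Probab.} 12, 361--379.
\item Tusn\'ady, G. (1977). A remark on the approximation of the sample DF in the multidimensional case. {\it Period. Math. Hungar.} 8, 53--55.
\item van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes.} Springer.
\end{list}}

\end{document}
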